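\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{bsp}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\ganz}{{\mathbb Z}}
\newcommand{\complex}{{\mathbb C}}
\newcommand{\Exp}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}

\allowdisplaybreaks

\begin{document}

\sloppy
\title[Semi-fractional diffusion in random environments]{Semi-fractional diffusion in arithmetic random environments}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
By a theorem of Kesten, Kozlov and Spitzer, a transient random walk in a one-dimensional random environment has stable limit laws of index $\alpha<2$ if the logarithmic odds of the environment are non-arithmetic. We show that in the arithmetic case the limits along geometric subsequences are governed by a semi-fractional diffusion equation, and we compute all Fourier coefficients of its periodic function. Our main result is that, for every uniformly elliptic arithmetic environment, this function is not constant. Thus non-arithmeticity is also necessary for the hitting times to have a limit law, and in the zero-speed regime the mean displacement always shows log-periodic oscillations. The proof rests on a converse to Kesten's theorem on perpetuities, which we obtain from a Pad\'e type construction.
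\end{abstract}

\maketitle

\baselineskip=18pt

\section{Introduction}

Transport in disordered media often follows a power law. If the disorder has a preferred ratio of scales, this law is expected to carry a log-periodic modulation \cite{Sor}. Kern, Lage and Meerschaert \cite{KLM} developed a calculus for such phenomena. Given $\alpha\in(0,2)$ and $c>1$, call a positive $\log(c^{1/\alpha})$-periodic function $\theta$ {\it admissible} if $\phi(r,\infty)=r^{-\alpha}\theta(\log r)$ defines a measure $\phi$ on $(0,\infty)$. Let $(S_t)_{t\geq0}$ be the semistable L\'evy process with $\Exp[e^{-\lambda S_t}]=e^{-t\Phi(\lambda)}$, where
\begin{equation}\label{Phi}
\Phi(\lambda)=\int_0^\infty\big(1-e^{-\lambda y}-\lambda\chi(y)\big)\,d\phi(y),\qquad
\chi(y)=\begin{cases}0&\text{ if }\alpha<1,\\ \sin y&\text{ if }\alpha=1,\\ y&\text{ if }\alpha>1.\end{cases}
\end{equation}
Up to sign, its generator is the semi-fractional derivative of \cite{KLM}, taken in Zolotarev form for $\alpha=1$. By \cite[Theorem 5.1]{KLM} the densities of $S_t$ solve the semi-fractional diffusion equation
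\begin{equation}\label{SFDE}
\frac{\partial}{\partial t}\,p(x,t)=\mp\frac{\partial^\alpha}{\partial_{c,\theta}x^\alpha}\,p(x,t),
\end{equation}
with the upper sign for $\alpha<1$ and the lower sign otherwise. A constant $\theta$ gives the usual fractional diffusion equation. In this theory $\theta$ is prescribed. Whether the extra generality is needed depends on whether standard models of disordered transport produce a $\theta$ that is not constant.

We answer this question for the random walk in random environment on $\ganz$. Let $(\omega_x)_{x\in\ganz}$ be i.i.d.\ with values in $(0,1)$. Given these numbers, the walk $(X_n)_{n\geq0}$ starts at $0$ and steps from $x$ to $x+1$ with probability $\omega_x$, and to $x-1$ otherwise. Throughout, $\Prob$ averages over both the walk and the environment, and $T_n$ denotes the hitting time of $n$. The environment is {\it uniformly elliptic} if $\omega_0$ is bounded away from $0$ and $1$. We put $\rho_x=(1-\omega_x)/\omega_x$ and $\rho=\rho_0$, and we assume that for some $\alpha>0$
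\begin{equation}\label{Cramer}
\Exp[\rho^\alpha]=1,\qquad \mu:=\Exp[\rho^\alpha\log\rho]\in(0,\infty).
\end{equation}
Then $X_n\to\infty$ almost surely \cite{Sol}. Kesten, Kozlov and Spitzer \cite{KKS} proved that if $\alpha<2$ and $\log\rho$ is non-arithmetic, then $T_n$, centered and divided by $n^{1/\alpha}$, converges in distribution to an $\alpha$-stable law. For $\alpha<1$ its scale parameter was identified in \cite{ESZ}.

We are concerned with the excluded case, where the support of $\log\rho$ generates a group $h\ganz$ with $h>0$. We then call $\rho$ {\it arithmetic} and write
\begin{equation}\label{notation}
q=e^h,\qquad c=q^\alpha,\qquad \tilde c=\frac{2\pi}{h},\qquad s_k=\alpha-ik\tilde c\quad\text{ for }k\in\ganz.
\end{equation}
This case contains the simplest example, in which $\omega_0$ takes two values adding up to one. Oscillations were found in exactly solvable models with one-way sites or bonds by Solomon \cite{Sol} and by Bernasconi and Schneider \cite{BS}; see also \cite{CLNP}. In general, renewal theory supplies a periodic function in place of a constant \cite{Gri}, but gives no information on whether it varies. The difficulty is real. Kevei \cite{Kev} showed that for general arithmetic perpetuities the periodic function can be prescribed rather freely, and in particular can be constant. For biased walks on Galton--Watson trees, Ben Arous et al.\ \cite{BFGH} obtained semistable limits along subsequences and could exclude convergence only for large bias. We know of no earlier result that excludes convergence for all uniformly elliptic arithmetic environments, or even for the whole family of two-valued examples just mentioned.

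Our aim is to show that the oscillation is always present. For a uniformly elliptic environment and $\alpha<2$ we prove that $T_n$ has a non-degenerate limit law under some affine normalization {\it if and only if} $\log\rho$ is non-arithmetic. In the arithmetic case the walk is described by \eqref{SFDE}, with a function $\theta$ that has infinitely many non-zero harmonics.

Section 2 introduces the tail measure of a perpetuity and its Fourier coefficients. Section 3 contains the main step: for finitely valued coefficients this measure never has an analytic density. In Section 4 we prove the semistable limit theorem and compute $\theta$. The two results are combined in Section 5, where we also treat the position of the walk.

\section{Tail measures of perpetuities}

In this section and the next, $\alpha>0$ is arbitrary. Let $(\rho_n,Q_n)_{n\geq1}$ be i.i.d.\ copies of a pair $(\rho,Q)$ of positive random variables, where $Q$ is bounded and $\rho$ is arithmetic and satisfies \eqref{Cramer}. With $\Pi_n=\rho_1\cdots\rho_n$ and $\Pi_0=1$ define
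\begin{equation}\label{RD}
R=\sum_{n=0}^\infty\Pi_nQ_{n+1},\qquad D(s)=\Exp\big[R^s-(R-Q_1)^s\big]\quad\text{ for }\Re s=\alpha.
\end{equation}
For $0<p<\alpha$ we have $\Exp[\rho^p]<1$ and hence $\Exp[R^p]<\infty$. It follows that
\begin{equation}\label{Dfinite}
0<D(\alpha)=\alpha\,\Exp\int_{R-Q_1}^Rr^{\alpha-1}\,dr<\infty,
\end{equation}
and that $D(s)$ is well defined.

\begin{defi}
Let $\nu$ be a Radon measure on $(0,\infty)$ with $\nu(qA)=c^{-1}\nu(A)$ for all Borel sets $A$. Its {\it Fourier coefficients} are $\nu_k=h^{-1}\int_{[1,q)}y^{s_k}\,d\nu(y)$. We call $\nu$ the {\it tail measure} of a random variable $Y\geq0$ if $c^m\,\Prob(q^{-m}Y\in\cdot\,)\to\nu$ vaguely on $(0,\infty)$ as $m\to\infty$.
\end{defi}

The $\nu_k$ are the Fourier coefficients of a periodic measure in the variable $\log y$. Thus $|\nu_k|\leq\nu_0$, and if they are summable, then $\nu$ has the density $\sum_k\nu_ky^{-s_k-1}$. If $Y$ has tail measure $\nu$, then $c^m\Prob(q^m\leq Y\leq q^{m+1})$ is bounded, so that $\Prob(Y>x)\leq Cx^{-\alpha}$ for all $x>0$. By truncation we get
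\begin{equation}\label{test}
c^m\,\Exp[f(q^{-m}Y)]\to\int_0^\infty f\,d\nu
\end{equation}
for every continuous $f$ with $|f(y)|\leq C\min(y^\beta,y^{\beta'})$, where $0\leq\beta'<\alpha<\beta$.

The next lemma is essentially known \cite{Gri,Kev}. We derive the form that we need by Goldie's method \cite{Gol}.

\begin{lemma}\label{tail}
$R$ has a tail measure $\nu$, and $\nu_k=D(s_k)/\mu$ for all $k\in\ganz$. In particular $\nu\neq0$.
\end{lemma}

\begin{proof}
Let $f\in C_c^\infty(0,\infty)$ and $v(x)=\Exp[f(xR)-f(x(R-Q_1))]$. Since $\sum_jq^{j(1-\alpha)}|f'(q^jr)|\leq Cr^{\alpha-1}$, we get $\sum_{j\in\ganz}c^{-j}|v(q^j)|<\infty$ from \eqref{Dfinite}. Now $R-Q_1=\rho_1R'$ with a copy $R'$ of $R$ independent of $\rho_1$, and $\Pi_n\to0$ almost surely. Telescoping therefore gives $\Exp[f(xR)]=\sum_{n\geq0}\Exp[v(x\Pi_n)]$, that is,
$$c^m\,\Exp[f(q^{-m}R)]=\sum_{j\in\ganz}u_{m+j}\,c^{-j}v(q^j),\qquad u_j=c^j\sum_{n=0}^\infty\Prob(\Pi_n=q^j).$$
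Here $(u_j)$ is the renewal sequence of the random walk whose steps have the law of $h^{-1}\log\rho$ under $\rho^\alpha\,d\Prob$. It is bounded, and $u_j\to h/\mu$ as $j\to\infty$ by the renewal theorem \cite[XI.9]{Fel}. Hence the left-hand side tends to $(h/\mu)\sum_jc^{-j}v(q^j)$. This is a positive functional of $f$, so it equals $\int f\,d\nu$ for a Radon measure $\nu$, which clearly has the scaling property.

Finally take $f(y)=y^{s_k}\eta(\log y)$, where $\eta$ is smooth with compact support and $\sum_j\eta(\cdot+jh)=1$. Then $\int f\,d\nu=h\nu_k$. Moreover $\sum_jc^{-j}f(q^jr)=r^{s_k}$, which gives $\sum_jc^{-j}v(q^j)=D(s_k)$.
\end{proof}

\section{Persistence of the oscillation}

For non-arithmetic $\rho$, Kesten's theorem \cite{Kes,Gol} states that $x^\alpha\Prob(R>x)$ has a positive limit. We now prove a converse.

\begin{theorem}\label{main}
Let $(\rho,Q)$ be as in Section 2 and assume that it takes only finitely many values. Then the tail measure $\nu$ of $R$ does not have a real-analytic density on $(0,\infty)$. Consequently $\Prob(R>x)$ is not regularly varying, and
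\begin{equation}\label{limsup}
\limsup_{k\to\infty}|D(s_k)|^{1/k}=1.
\end{equation}
\end{theorem}

The idea is to separate the small terms of the series \eqref{RD} from the large ones. The small terms will be described by compactly supported distributions. The large terms add up to numbers in a set of subexponential growth. This sparseness allows us to find a compactly supported distribution whose convolution with $\nu$ vanishes on an interval to the right of its support, which is impossible for an analytic $\nu$.

\subsection{The Laplace transform of the tail measure}

We work under the assumptions of Theorem \ref{main}.

\begin{defi}\label{field}
Let $\mathcal W$ be the set of all finite sums, including $0$, of numbers $q^jx$, where $j\geq0$, $x$ is a possible value of $Q$, and repetitions are allowed. Let $\mathcal A$ be the convolution algebra of all finite sums $\sum_iA_i*E_i$, where the $A_i$ are compactly supported distributions on the line and the $E_i$ are finite complex measures concentrated on $\mathcal W$. We denote by $\mathbb F$ the field of quotients of the Laplace transforms of elements of $\mathcal A$.
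\end{defi}

The elements of $\mathbb F$ are meromorphic on $\{\Re\lambda>0\}$, and we identify them with their restrictions to subdomains. A point of $\mathcal W\cap[0,x]$ involves $O(\log x)$ different summands, each at most $O(x)$ times. Hence
\begin{equation}\label{count}
N(x):=\#(\mathcal W\cap[0,x])\leq\exp(C\log^2x)\quad\text{ for }x\geq2.
\end{equation}

Write $\rho=q^\xi$. By \eqref{Cramer} we have $\Exp[\xi]<0$, and the smallest and largest values of $\xi$ are $-a$ and $b$ for some integers $a,b\geq1$. Put
$$L(\lambda)=\Exp[e^{-\lambda R}],\qquad p_i(\lambda)=\Exp[e^{-\lambda Q};\,\xi=i].$$
For $\Re\lambda>0$ the sequence $y_j=L(q^j\lambda)$ solves
\begin{equation}\label{rec}
y_j=\sum_{i=-a}^bp_i(q^j\lambda)\,y_{j+i},\qquad j\in\ganz.
\end{equation}
Let $Y_j=(y_{j-a},\ldots,y_{j+b-1})^\top$. Solving \eqref{rec} for $y_{j-a}$ puts it into the form $Y_j=M(q^j\lambda)Y_{j+1}$. With $\beta=p_{-a}/p_{-a}(0)$, the entries of the matrix $\beta M$ are linear combinations of $1$ and the $p_i$. Fix $r_0>0$ such that $\beta$ has no zeros in $\{|\lambda|\leq r_0\}$.

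\begin{lemma}\label{expansion}
There are $\varepsilon\in(0,1/c)$, a finite set of pairs $(z,k)$ with $z\in\complex\setminus\{0\}$ and $k\in\{0,1,\ldots\}$, and bounded holomorphic matrix functions $C_{z,k}$ on $\{|\lambda|<r_0\}$ with entries in $\mathbb F$, such that uniformly on this disc
\begin{equation}\label{prod}
M(q^{-n}\lambda)\cdots M(q^{-1}\lambda)=\sum_{(z,k)}n^kz^n\,C_{z,k}(\lambda)+O(\varepsilon^n).
\end{equation}
\end{lemma}

\begin{proof}
On the Banach space of bounded holomorphic matrix functions on the disc, consider the operator
$$\mathcal LF(\lambda)=F(\lambda/q)M(\lambda/q).$$
It is compact by Montel's theorem, and the left-hand side of \eqref{prod} is $\mathcal L^nI$. Choose $\varepsilon\in(0,1/c)$ different from the moduli of all eigenvalues. The generalized eigenspaces of the eigenvalues $z$ with $|z|>\varepsilon$ span a finite-dimensional invariant space $V$, on which $\mathcal L$ is invertible. The Riesz decomposition and the Jordan form give \eqref{prod} with $C_{z,k}\in V$.

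It remains to show that the entries of any $F\in V$ lie in $\mathbb F$. We have $F=\mathcal L^nF_n$ with $F_n\in V$ and $\|F_n\|\leq C^n\|F\|$. The product $\Omega(\lambda)=\prod_{j\geq1}\beta(q^{-j}\lambda)$ is entire with $\Omega(0)=1$, and
$$(\Omega F)(\lambda)=(\Omega F_n)(q^{-n}\lambda)\cdot(\beta M)(q^{-n}\lambda)\cdots(\beta M)(q^{-1}\lambda).$$
These formulas extend $\Omega F$ to an entire function. Take the smallest $n\geq0$ with $|q^{-n}\lambda|<r_0$ and use $\|(\beta M)(\lambda)\|\leq Ce^{C|\Re\lambda|}$. This yields
$$\|(\Omega F)(\lambda)\|\leq C'(1+|\lambda|)^{C'}e^{C'|\Re\lambda|}\quad\text{ for all }\lambda\in\complex.$$
The same argument bounds $\Omega$. By the Paley--Wiener--Schwartz theorem \cite[Theorem 7.3.1]{Hor}, $\Omega$ and the entries of $\Omega F$ are Laplace transforms of compactly supported distributions.
\end{proof}

We will use the following elementary fact twice. A finite sum $\sum n^kz^nv_{z,k}$ converges as $n\to\infty$ if and only if $v_{z,k}=0$ whenever $|z|\geq1$ and $(z,k)\neq(1,0)$. The limit is then $v_{1,0}$. Absent coefficients are read as zero.

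\begin{lemma}\label{member}
There is a tempered distribution $\widetilde\nu$, supported in $[0,\infty)$ and equal to $\nu$ on $(0,\infty)$, whose Laplace transform belongs to $\mathbb F$.
\end{lemma}

\begin{proof}
Let $\Lambda=\{\Re\lambda>0,\ |\lambda|<r_0\}$. We first show that the entries of $Y_0(\lambda)$, formed from $y_j=L(q^j\lambda)$, belong to $\mathbb F$.

Let $J_n=j+\xi_1+\cdots+\xi_n$ and $\zeta=\min\{n:J_n<0\}$, which is almost surely finite. For $j\geq0$ and $-a\leq i\leq-1$ put
$$e_{j,i}(\lambda)=\Exp\Big[\exp\Big(-\lambda\sum_{n<\zeta}q^{J_n}Q_{n+1}\Big);\,J_\zeta=i\Big].$$
This is the Laplace transform of a finite measure on $\mathcal W$, so $e_{j,i}\in\mathbb F$. For $\lambda\in\Lambda$ consider the following linear system for $Y=(y_{-a},\ldots,y_{b-1})^\top$:
\begin{equation}\label{system}
\begin{aligned}
y_j&=\sum_{i=-a}^{-1}e_{j,i}(\lambda)\,y_i&&\text{ for }0\leq j<b,\\
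C_{z,k}(\lambda)Y&=0&&\text{ for }|z|\geq1,\ (z,k)\neq(1,0),\\
C_{1,0}(\lambda)Y&=(1,\ldots,1)^\top.
\end{aligned}
\end{equation}
The vector $Y_0(\lambda)$ solves the first line by the strong Markov property. It solves the other two by \eqref{prod}, because $Y_{-n}=M(q^{-n}\lambda)\cdots M(q^{-1}\lambda)Y_0$ tends to $(1,\ldots,1)^\top$.

Suppose that $Y$ solves the homogeneous version of \eqref{system}. Extend it to indices $j\geq b$ by the formula in the first line. Extend it to indices $j<-a$ by successive application of the matrices $M(q^{-n}\lambda)$. The resulting sequence satisfies \eqref{rec} for $j<0$ by construction, and for $j\geq0$ by conditioning on the first step of $(J_n)$. It is bounded, and $y_j\to0$ as $j\to-\infty$ by \eqref{prod}. Since $|p_i(q^j\lambda)|\leq\Prob(\xi=i)$, iteration of \eqref{rec} gives $|y_j|\leq\Exp|y_{J_n}|$. This tends to zero because $J_n\to-\infty$. Hence $Y=0$, and the system \eqref{system} has full column rank. Its coefficients lie in $\mathbb F$, so by Cramer's rule the entries of $Y_0$ do as well.

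Multiplying \eqref{prod} by $Y_0$ and taking one component, we obtain
$$L(q^{-n}\lambda)=\sum_{(z,k)}n^kz^nK_{z,k}(\lambda)+O(\varepsilon^n)$$
uniformly on $\Lambda$, with holomorphic functions $K_{z,k}\in\mathbb F$. Fix an integer $r>\alpha$, differentiate $r$ times in $\lambda$ and multiply by $c^n$. By Cauchy's estimates and $c\varepsilon<1$ the error term tends to zero. By \eqref{test} the left-hand side converges, and we conclude that $K=K_{1/c,0}$ satisfies
$$K^{(r)}(\lambda)=\int_0^\infty(-y)^re^{-\lambda y}\,d\nu(y).$$
Thus $K$ differs by a polynomial from
$$\int_0^\infty\Big(e^{-\lambda y}-1_{\{y<1\}}\sum_{i<r}\frac{(-\lambda y)^i}{i!}\Big)\,d\nu(y).$$
It is therefore the Laplace transform of a distribution $\widetilde\nu$ of the required kind.
\end{proof}

\subsection{Construction of a gap}

The counting argument in the next proof is modelled on the construction of auxiliary functions in Mahler's method; see \cite{Nis}.

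\begin{lemma}\label{gap}
There are numbers $0<x_1<x_2$ and a distribution $G\neq0$ with support in $[0,x_1]$ such that $G*\widetilde\nu=0$ on $(x_1,x_2)$.
\end{lemma}

\begin{proof}
By Lemma \ref{member} and the uniqueness of Laplace transforms, $A*\widetilde\nu=B$ for some $A,B\in\mathcal A$ with $A\neq0$. After inserting zero terms and translating $A$ and $B$ by the same amount, we can write
$$A=\sum_{i=1}^dA_i*E_i,\qquad B=\sum_{i=1}^dB_i*E_i.$$
Here all $A_i,B_i$ are supported in an interval $[0,x_0]$, and the $E_i$ are measures on $\mathcal W$. Let $x_A=\min\supp A$ and fix $\ell>\max(x_0,x_A)$. There is an $x>0$ with
$$d\,\big(N(x+\ell)-N(x)\big)<N(x),$$
since otherwise $N$ would grow exponentially, contrary to \eqref{count}.

We look for a complex measure $P$ on $\mathcal W\cap[0,x]$ such that none of the measures $P*E_i$ has an atom in $(x,x+\ell]$. As $\mathcal W$ is closed under addition, this amounts to $d\,(N(x+\ell)-N(x))$ homogeneous linear equations in $N(x)$ unknowns. Hence there is a solution $P\neq0$. Write $P*E_i=P_i+P_i'$, where $P_i$ is supported in $[0,x]$ and $P_i'$ in $[x+\ell,\infty)$, and define
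$$G=\sum_{i=1}^dA_i*P_i,\qquad H=\sum_{i=1}^dB_i*P_i.$$
Both are supported in $[0,x+x_0]$. From $P*(A*\widetilde\nu-B)=0$ we get
$$G*\widetilde\nu-H=-\sum_{i=1}^d(A_i*\widetilde\nu-B_i)*P_i',$$
and the right-hand side is supported in $[x+\ell,\infty)$. So $G*\widetilde\nu$ vanishes between $x_1=x+x_0$ and $x_2=x+\ell$.

Finally, $G=P*A$ on $(-\infty,x+\ell)$. If $w\leq x$ is the smallest atom of $P$, then near $w+x_A$ the distribution $P*A$ is a non-zero multiple of a translate of $A$. Thus $w+x_A\in\supp(P*A)$. Since $w+x_A<x+\ell$, we have $G\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\nu$ has a real-analytic density $g$. Then $g\not\equiv0$, and for all $j\geq0$
\begin{equation}\label{gscale}
g^{(j)}(qy)=q^{-1-\alpha-j}g^{(j)}(y).
\end{equation}
In particular $g^{(j)}(y)=O(y^{-1-\alpha-j})$. No derivative of $g$ vanishes identically, because $g$ is not a polynomial.

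Let $G$ be as in Lemma \ref{gap}. On $(x_1,\infty)$ the distribution $G*\widetilde\nu$ is the real-analytic function $y\mapsto\langle G,g(y-\cdot)\rangle$. It vanishes on $(x_1,x_2)$ and hence on all of $(x_1,\infty)$. Since $G\neq0$ has compact support, there is a smallest $l\geq0$ with $m_l:=\langle G,u^l\rangle\neq0$. Taylor's formula gives, as $y\to\infty$,
$$0=\langle G,g(y-\cdot)\rangle=\frac{(-1)^lm_l}{l!}\,g^{(l)}(y)+O(y^{-2-\alpha-l}).$$
Taking $y=y_0q^n$ with $g^{(l)}(y_0)\neq0$ and letting $n\to\infty$ contradicts \eqref{gscale}.

If $\Prob(R>x)$ were regularly varying, then $\nu$ would have a pure power density, which we have just excluded. The numbers $D(s_k)=\mu\nu_k$ are bounded and $D(s_{-k})=\overline{D(s_k)}$. If \eqref{limsup} failed, they would decay exponentially, and $\sum_k\nu_ky^{-s_k-1}$ would be an analytic density of $\nu$.
\end{proof}

\section{Semistable limits of the hitting times}

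We return to the random walk. From now on $\alpha\in(0,2)$ and $Q\equiv1$, so that
$$R=1+\rho_1+\rho_1\rho_2+\cdots,\qquad D(s)=\Exp[R^s-(R-1)^s].$$
No ellipticity is needed in this section. We write $\Rightarrow$ for convergence in distribution.

\begin{theorem}\label{limit}
Let $\rho$ be arithmetic and satisfy \eqref{Cramer} with $\alpha\in(0,2)$. Then
\begin{equation}\label{theta}
\theta(x)=\sum_{k\in\ganz}c_k\,e^{ik\tilde cx},\qquad c_k=\frac{2^{s_k}\,\Gamma(s_k)\,D(s_k)^2}{\mu},
\end{equation}
is an infinitely differentiable admissible function. Let $(S_t)_{t\geq0}$ be the corresponding process from \eqref{Phi}. There are constants $v_m$ such that, whenever $n,m\to\infty$ with $nc^{-m}\to t\in(0,\infty)$,
$$q^{-m}(T_n-nv_m)\Rightarrow S_t.$$
One can take $v_m=0$ if $\alpha<1$ and $v_m=(1+\Exp\rho)/(1-\Exp\rho)$ if $\alpha>1$.
\end{theorem}

We use the branching representation of \cite{KKS}. Let $(Z_k)_{k\geq0}$ be the following Markov chain on $\{0,1,\ldots\}$. Given $Z_{k-1}$ and a fresh copy $\rho_k$ of $\rho$, the variable $Z_k$ is a sum of $Z_{k-1}+1$ independent geometric variables on $\{0,1,\ldots\}$ with mean $\rho_k$. The numbers of steps to the left from the sites $n-1,\ldots,0$ before time $T_n$ are distributed as $Z_1,\ldots,Z_n$ with $Z_0=0$. The walk spends a finite total time at negative sites. Hence, in distribution,
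\begin{equation}\label{branch}
T_n=n+2\sum_{k=1}^nZ_k+\Delta_n,
\end{equation}
where $(\Delta_n)$ is non-negative and tight.

All transition probabilities of the chain are positive. If $Z_{k-1}$ is geometric with mean $x$, then generating functions show that, given $\rho_k$, the variable $Z_k$ is geometric with mean $\rho_k(1+x)$. So the stationary law is that of a variable $Z$ which, given $R$, is geometric with mean $R-1$. We write $\Prob_z$ for the chain started at $z$ and set
$$\sigma=\min\{k\geq1:Z_k=0\},\qquad W=\sum_{k=1}^\sigma Z_k.$$
Fix $p$ with $\alpha/2<p<\min(\alpha,1)$. Then $1+p>\alpha$ and $\gamma:=\Exp[\rho^p]<1$.

\begin{lemma}\label{chain}
\begin{enumerate}
\item[(a)] $Z$ has a tail measure $\nu_Z$ with Fourier coefficients $\Gamma(1+s_k)D(s_k)/\mu$.
\item[(b)] $\Exp_0[\sigma^2]<\infty$ and $\Exp_z[W^p]\leq C(1+z^p)$ for all $z\geq0$.
\item[(c)] Under $\Prob_z$ we have $W/z\Rightarrow R-1$ as $z\to\infty$.
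\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\Prob(Z\geq j\mid R)=(1-1/R)^j\leq e^{-j/R}$ for integers $j\geq0$. Let $f\in C_c(0,\infty)$. The functions $y\mapsto\Exp[f(q^{-m}Z)\mid R=q^my]$ are therefore bounded by $Ce^{-\delta/y}$ for some $\delta>0$. They converge locally uniformly to $\int_0^\infty f(yu)e^{-u}\,du$. By Lemma \ref{tail} and \eqref{test}, $Z$ has as tail measure the multiplicative convolution of $\nu$ with the standard exponential law. This operation multiplies $\nu_k$ by $\Gamma(1+s_k)$.

(b) Jensen's inequality gives $\Exp_z[Z_1^p]\leq\gamma(z+1)^p\leq\gamma z^p+\gamma$. This is a geometric drift condition towards a finite set. By \cite[Chapter 15]{MT} there is an $r>1$ with
$$\Exp_z\sum_{k<\sigma}r^k(1+Z_k^p)\leq C(1+z^p).$$
Both claims follow, since $W^p\leq\sum_{k<\sigma}Z_k^p$.

(c) For fixed $j$, the law of large numbers gives $(Z_1,\ldots,Z_j)/z\to(\Pi_1,\ldots,\Pi_j)$ in probability, and so $\Prob_z(\sigma>j)\to1$. By (b) and the Markov property, $\sum_{j<k\leq\sigma}Z_k$ has $p$-th moment at most $C(1+\Exp_z[Z_j^p])\leq C'(1+\gamma^jz^p)$. Now let $z\to\infty$ and then $j\to\infty$.
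\end{proof}

The telescoping identity in the next proof also underlies the cluster index of \cite{MW}.

\begin{lemma}\label{cycle}
Let $F(y)=\Exp[e^{-y(R-1)}-e^{-yR}]$. As $\lambda\downarrow0$ we have
$$\frac{1-\Exp_0[e^{-\lambda W}]}{\Exp_0[\sigma]}=\Exp[F(\lambda Z)]+o(\lambda^\alpha).$$
\end{lemma}

\begin{proof}
Put $g_\lambda(z)=\Exp_z[e^{-\lambda W}]$ and $g(y)=\Exp[e^{-y(R-1)}]$, so that $F(y)=(1-e^{-y})g(y)$. We have
$$1-e^{-\lambda W}=\sum_{k=1}^{\sigma-1}(1-e^{-\lambda Z_k})\exp\Big(-\lambda\sum_{j=k+1}^\sigma Z_j\Big).$$
By the Markov property and the cycle formula for the stationary law, the left-hand side in the lemma equals $\Exp[(1-e^{-\lambda Z})g_\lambda(Z)]$. It remains to bound the expectation of
$$(1-e^{-\lambda Z})\,|g_\lambda(Z)-g(\lambda Z)|.$$
By Lemma \ref{chain}(b) and $1-e^{-x}\leq x^p$, this variable is at most $\min(1,C(\lambda Z)^{1+p})$. Since $\Prob(Z>x)\leq Cx^{-\alpha}$, the event $\lambda Z\notin[\delta,1/\delta]$ contributes at most $C(\delta^{1+p-\alpha}+\delta^\alpha)\lambda^\alpha$. The complementary event has probability $O(\lambda^\alpha)$ for fixed $\delta$, and on it the variable tends to zero uniformly by Lemma \ref{chain}(c). Let $\lambda\downarrow0$ and then $\delta\downarrow0$.
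\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
Since $|D(s_k)|\leq D(\alpha)$, Stirling's formula shows that the $c_k$ decay exponentially. Hence $\theta$ is infinitely differentiable. Put $d_m=c^m\Exp[\chi(q^{-m}Z)]$. We have $F(y)=y+O(y^{1+p})$ as $y\downarrow0$, and $F$ is bounded. So Lemma \ref{cycle} and \eqref{test} give, for $\lambda>0$,
\begin{equation}\label{Psi}
c^m\,\frac{1-\Exp_0[e^{-\lambda q^{-m}W}]}{\Exp_0[\sigma]}-\lambda d_m\ \to\ \Psi(\lambda):=\int_0^\infty\big(F(\lambda y)-\lambda\chi(y)\big)\,d\nu_Z(y).
\end{equation}

We first identify $\Psi$. The same bounds hold locally uniformly for $\Re\lambda>0$, so we may differentiate under the integral. For $\Re s=\alpha$ we have
$$\int_0^\infty y^{1-s}F''(y)\,dy=\Gamma(2-s)\,\Exp[(R-1)^s-R^s]=-\Gamma(2-s)D(s).$$
Here absolute convergence follows from \eqref{Dfinite} and the bound $\int_0^\infty y^{1-\alpha}|\partial_r(r^2e^{-yr})|\,dy\leq Cr^{\alpha-1}$. Inserting the density of $\nu_Z$ from Lemma \ref{chain}(a), we find
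\begin{align*}
-\frac{d^2}{d\lambda^2}\Psi(2\lambda)&=\sum_{k\in\ganz}\frac{2^{s_k}\Gamma(1+s_k)D(s_k)^2}{\mu}\,\Gamma(2-s_k)\,\lambda^{s_k-2}\\
&=\int_0^\infty y^2e^{-\lambda y}\,d\phi(y),
\end{align*}
where $d\phi(y)=\sum_ks_kc_k\,y^{-s_k-1}\,dy$.

On the left-hand side of \eqref{Psi}, the finite differences in $\lambda$ of order $j\geq2$ have the sign $(-1)^{j+1}$. This passes to the limit, so $-\Psi''$ is completely monotone. By Bernstein's theorem $\phi$ is a positive measure. Its tail is $r^{-\alpha}\theta(\log r)$ and $c_0>0$, so $\theta$ is admissible. The functions $\Psi(2\lambda)$ and $\Phi(\lambda)$ have the same second derivative and vanish at $0+$, so they differ by a linear function. For $\alpha\neq1$ both are multiplied by $c$ when $\lambda$ is multiplied by $q$, and hence they coincide.

Now let $W_1,W_2,\ldots$ be the i.i.d.\ sums of the chain over its successive excursions from $0$, and let $n'=\lfloor n/\Exp_0[\sigma]\rfloor$. We have $d_m=0$, $d_m=O(m)$ or $d_m=O(c^mq^{-m})$ according as $\alpha<1$, $\alpha=1$ or $\alpha>1$. In all cases $c^{-m}d_m^2\to0$. Taking logarithms, we deduce from \eqref{Psi} that the Laplace transform of
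$$q^{-m}\sum_{i\leq n'}W_i-nc^{-m}d_m$$
converges to $e^{-t\Psi(\lambda)}$ for all $\lambda>0$. The limit is the Laplace transform of a probability law, so these variables converge to it in distribution.

Choose $\beta\in(1/2,p/\alpha)$. Since $\sigma$ has finite variance, with probability tending to one the index of the excursion containing time $n$ is within $n^\beta$ of $n'$. On this event, $\sum_{k\leq n}Z_k$ and $\sum_{i\leq n'}W_i$ differ by at most $\sum_{|i-n'|\leq n^\beta}W_i$. This sum has $p$-th moment $O(n^\beta)=o(q^{mp})$, so it is negligible.

By \eqref{branch} the theorem follows with $v_m=1+2q^m\Exp[\chi(q^{-m}Z)]$, up to an additive constant if $\alpha=1$. For $\alpha>1$ this equals $1+2\Exp[R-1]=(1+\Exp\rho)/(1-\Exp\rho)$. For $\alpha<1$ it can be replaced by zero, since $nq^{-m}\to0$.
\end{proof}

\begin{remark}
For $\alpha<1$, formula \eqref{theta} is equivalent to
$$\Phi(\lambda)=\frac1\mu\sum_{k\in\ganz}\frac{\pi}{\sin(\pi s_k)}\,D(s_k)^2\,(2\lambda)^{s_k}.$$
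The term $k=0$ has the form found in \cite{ESZ} for non-arithmetic environments.
\end{remark}

\section{Semi-fractional diffusion of the walk}

A uniformly elliptic arithmetic environment takes only finitely many values, so Theorem \ref{main} applies to it. We can now show that the hypothesis of Kesten, Kozlov and Spitzer is necessary.

\begin{theorem}\label{dichotomy}
Let the environment be uniformly elliptic and satisfy \eqref{Cramer} with $\alpha\in(0,2)$. There are constants $a_n>0$ and $b_n$ for which $(T_n-b_n)/a_n$ has a non-degenerate limit in distribution if and only if $\log\rho$ is non-arithmetic.

In the arithmetic case the densities of the limits $S_t$ in Theorem \ref{limit} solve \eqref{SFDE}, and the Fourier coefficients of $\theta$ satisfy
\begin{equation}\label{decay}
\limsup_{k\to\infty}|c_k|^{1/k}=e^{-\pi^2/h}.
\end{equation}
In particular $\theta$ is not constant.
\end{theorem}

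\begin{proof}
The non-arithmetic case is the theorem of \cite{KKS}. Let $\rho$ be arithmetic. Equation \eqref{SFDE} holds by \cite[Theorem 5.1]{KLM}. Stirling's formula gives $|\Gamma(s_k)|^{1/k}\to e^{-\pi\tilde c/2}=e^{-\pi^2/h}$. Together with \eqref{theta} and \eqref{limsup}, this proves \eqref{decay}.

Suppose that $(T_n-b_n)/a_n$ had a non-degenerate limit. By Theorem \ref{limit} and the convergence of types theorem, all $S_t$ with $t>0$ would be of the same type. Then $S_1$ would be stable, and $r^{-\alpha}\theta(\log r)$ would be a pure power of $r$. Hence $\theta$ would be constant, contrary to \eqref{decay}.
\end{proof}

We next pass from hitting times to positions. For $\alpha>1$ the walk has the positive speed $w=(1-\Exp\rho)/(1+\Exp\rho)$, and its fluctuations solve a semi-fractional diffusion equation. For $\alpha<1$ we obtain a log-periodic law for the mean displacement, of the kind found in \cite{BS}.

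\begin{theorem}\label{position}
Assume the hypotheses of Theorem \ref{limit}.
\begin{enumerate}
\item[(a)] If $\alpha\in(1,2)$ and $nc^{-m}\to t\in(0,\infty)$, then $q^{-m}(X_n-wn)\Rightarrow-wS_{wt}$. With $\theta_2=\theta(\cdot-\log w)$, the densities of these limits solve
$$\frac{\partial}{\partial t}\,p(x,t)=w^{1+\alpha}\,\frac{\partial^\alpha}{\partial_{c,\theta_2}(-x)^\alpha}\,p(x,t).$$
\item[(b)] If $\alpha\in(0,1)$ and $nq^{-m}\to t\in(0,\infty)$, then $c^{-m}X_n\Rightarrow\sup\{u:S_u\leq t\}$. Moreover
$$\Exp[X_n]=n^\alpha\big(V(\log n)+o(1)\big)$$
for a positive continuous $h$-periodic function $V$.
\end{enumerate}
If the environment is uniformly elliptic, then in case {\rm(a)} no affine normalization of $X_n$ has a non-degenerate limit. In case {\rm(b)} the function $V$ is then not constant, and $X_n/n^\alpha$ does not converge in distribution.
\end{theorem}

\begin{proof}
Let $X_n^*=\max_{j\leq n}X_j$. Given the environment, the gambler's ruin formula shows that the walk started at $k$ ever reaches $k-l$ with probability at most $\sum_{i\geq k}\rho_{k-l+1}\cdots\rho_i$. A probability is at most its own $p$-th power, so the average over the environment is at most $C\gamma^l$. Hence $\Prob(X_n^*-X_n\geq l)\leq C(n+1)\gamma^l$ and $\Exp[X_n^*-X_n]=O(\log n)$. We may therefore replace $X_n$ by $X_n^*$, for which $\{X_n^*\geq k\}=\{T_k\leq n\}$. Recall also that $S_t$ has a density for $t>0$.

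(a) With $k=\lceil wn+xq^m\rceil$, Theorem \ref{limit} gives $\Prob(T_k\leq n)\to\Prob(S_{wt}\leq-x/w)$. This is the asserted convergence. The L\'evy measure of $(-wS_{wt})_{t\geq0}$ is carried by the negative half-line and has the tail $w^{1+\alpha}r^{-\alpha}\theta_2(\log r)$. The equation thus follows from \cite[Theorem 5.1]{KLM}. In the uniformly elliptic case, convergence is excluded as in the proof of Theorem \ref{dichotomy}.

(b) With $k=\lceil uc^m\rceil$ we get $\Prob(T_k\leq n)\to\Prob(S_u\leq t)$, which is the first claim. Now let $k=\lceil c^m\rceil$. The chain $(Z_i)$ started at any state dominates the chain started at $0$. So \eqref{branch} gives, for $j\geq1$,
$$\Prob(X_n^*\geq jk)\leq\Prob_0\Big(2\sum_{i\leq jk}Z_i\leq n\Big)\leq\Prob_0\Big(2\sum_{i\leq k}Z_i\leq n\Big)^j.$$
The last probability tends to $\Prob(S_1\leq t)<1$. Hence $c^{-m}X_n^*$ is uniformly integrable, and
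$$c^{-m}\,\Exp[X_n]\to U(t):=\int_0^\infty\Prob(S_u\leq t)\,du.$$
The function $U$ is positive and continuous on $(0,\infty)$, and $U(qt)=cU(t)$. Every sequence of integers $n\to\infty$ has a subsequence along which $nq^{-m}$ converges in $[1,q]$ for suitable $m$. This proves the expansion with $V(x)=e^{-\alpha x}U(e^x)$.

We have $\int_0^\infty e^{-\lambda t}\,dU(t)=1/\Phi(\lambda)$. So $V$ is constant if and only if $\Phi(\lambda)$ is a multiple of $\lambda^\alpha$, that is, if and only if $\theta$ is constant. In the uniformly elliptic case Theorem \ref{dichotomy} excludes this. Then $\Exp[X_n]/n^\alpha$ does not converge. By uniform integrability, $X_n/n^\alpha$ cannot converge in distribution.
\end{proof}

\begin{bsp}
Let $q>1$ and $r\in(0,1/2)$. Suppose that $\omega_0=1/(1+q)$ with probability $r$ and $\omega_0=q/(1+q)$ otherwise. Then
$$h=\log q,\qquad c=\frac{1-r}{r},\qquad \alpha=\frac{\log c}{\log q},\qquad \mu=(1-2r)\log q.$$
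Whenever $q^2>c$, the hitting times have no non-degenerate limit law under any affine normalization. Whenever $q>c$, the ratio $\Exp[X_n]/n^\alpha$ keeps oscillating. For $q$ close to $1$ the factor $\Gamma(s_k)$ in \eqref{theta} damps the $k$-th harmonic roughly by $\exp(-\pi^2|k|/\log q)$. The oscillation is then very hard to see in simulations, but it never disappears.
\end{bsp}

\begin{remark}
Uniform ellipticity enters only through Theorem \ref{main}, where it makes the recursion \eqref{rec} of finite order. For arithmetic environments with infinitely many values, Theorem \ref{limit} and the proof of Theorem \ref{dichotomy} show that $T_n$ has a limit law if and only if $D(s_k)=0$ for all $k\neq0$. We do not know whether this can happen.
\end{remark}

\end{document}
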